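\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{A Koszul criterion for spaces of quadrics of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a standard graded algebra over an algebraically closed field $K$. We prove that $R$ is Koszul if $\dim S_2<\dim S_1$ for every quotient $S\neq K$ of $R$ by linear forms. We deduce that a quadratic Artinian algebra with $\dim R_2=4$ is Koszul unless it is a trivial fiber extension of an algebra with four generators. We also prove a conjecture of Polishchuk: a finite set of points is Koszul if every linear space of dimension $k\geq 1$ contains at most $2k$ of them. An example with Hilbert series $1+5t+4t^2$ shows that our condition does not guarantee a Gr\"obner basis of quadrics.
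\end{abstract}
\maketitle

\section{Introduction}

Throughout, $K$ is an algebraically closed field, of any characteristic unless otherwise stated. We denote by $R=\oplus_{i\geq 0}R_i$ a commutative standard graded $K$-algebra and by $\mm$ its homogeneous maximal ideal. One calls $R$ \emph{quadratic} if its relations are generated in degree $2$, and \emph{Koszul} if $K$ has a linear free resolution over $R$. It is \emph{G-quadratic} if, for some coordinates and term order, its relations have a Gr\"obner basis of quadrics. Each of these three properties implies the preceding one. If $A\subseteq R_1$ satisfies $AR_1=0$, then $R$ is a \emph{trivial fiber extension} of $R/(A)$, and each property holds for both algebras or for neither, see \cite[Lemma 4]{C1} and \cite[Theorem 4]{BF}.

Quadratic algebras with $\dim R_2\leq 2$ are Koszul by Backelin \cite{B}. Conca \cite[Theorem 1.1]{C2} treated quadratic Artinian algebras with $\dim R_2=3$ in characteristic $\neq 2$. He proved that they are Koszul and that, up to trivial fiber extensions, they either have $R_3=0$ or are complete intersections in three variables. The former are always G-quadratic. The latter are G-quadratic exactly when the defining ideal contains the square of a non-zero linear form. D'Al\`i \cite{D} determined the non-Artinian Koszul algebras with $\dim R_2=3$. Ahangari Maleki and \c{S}ega \cite{AS} removed the restriction on the characteristic from these Koszulness results. They also showed that Koszul algebras with $\dim R_2\leq 3$ are \emph{absolutely Koszul}: every finitely generated module has a syzygy whose associated graded module has a linear resolution.

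The proofs in \cite{C2,D,AS} are case analyses tied to the bound $\dim R_2\leq 3$. We replace that bound by a condition that makes sense for any value of $\dim R_2$. Call $R$ \emph{sparse} if
$$\dim (R/J)_2<\dim (R/J)_1$$
for every ideal $J\neq \mm$ generated by linear forms, the zero ideal included. Our main result is the following.

\begin{theorem}\label{main}
Let $R$ be a sparse standard graded $K$-algebra. Then:
\begin{itemize}
\item[(1)] $R_3=0$ and $R$ is Koszul.
\item[(2)] Every finitely generated $R$-module has a syzygy that is isomorphic to a graded module with a linear resolution. In particular, $R$ is absolutely Koszul.
\end{itemize}
\end{theorem}

The theorem contains two known results. First, the algebras of \cite{C2} other than trivial fiber extensions of complete intersections are sparse, as one sees from Lemma \ref{small}. Hence \cite[Theorem 1.1(1)]{C2} follows. Second, suppose that some $y\in R_1$ has $y^2=0$ and $yR_1=R_2$. These equations pass to quotients, so $R$ is sparse. For such algebras Koszulness is in \cite{C1,CRV}, and absolute Koszulness is due to Avramov, Iyengar and \c{S}ega \cite{AIS}.

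The first application concerns the next value of $\dim R_2$.

\begin{theorem}\label{four}
Let $R$ be quadratic and Artinian, with $\dim R_2=4$, $\dim R_1\geq 5$ and no non-zero linear form in the socle. Then:
\begin{itemize}
\item[(1)] $R$ is Koszul, $R_4=0$ and $\dim R_3\leq 1$. One has $R_3\neq 0$ if and only if some quotient $S$ of $R$ by linear forms is a complete intersection of three quadrics in three variables.
\item[(2)] If such an $S$ exists and $\operatorname{char}K\neq 2$, then $R$ is G-quadratic if and only if $S$ has a non-zero linear form with square zero.
\end{itemize}
\end{theorem}

Passing to an Artinian reduction gives:

\begin{corollary}
A quadratic Cohen--Macaulay algebra with $h$-vector $(1,h_1,4,\dots)$ is Koszul if the socle of an Artinian reduction has dimension at most $h_1-5$ in degree $1$.
\end{corollary}

The second application is the conjecture stated by Polishchuk at the end of \cite{P}.

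\begin{theorem}\label{points}
Let $X\subset\PP^n$ be a finite set of points such that, for every $k\geq 1$, each linear subspace of dimension $k$ contains at most $2k$ points of $X$. Then the homogeneous coordinate ring of $X$ is Koszul.
\end{theorem}

Kempf \cite{K} proved this for points in general linear position. Polishchuk \cite{P} proved it when $X$ splits into two linearly independent sets, each avoiding the span of the other, and observed that his criteria cover $n\leq 4$. Conca \cite{C2} obtained the case of at most $n+4$ points spanning $\PP^n$. That the ring is quadratic was known, see \cite[Theorem 2.1]{G}.

In contrast with the Koszul property, the Gr\"obner basis statement of \cite{C2} does not extend. Example \ref{ex} is a sparse algebra with Hilbert series $1+5t+4t^2$ that is not G-quadratic. It answers Question (2) of \cite[Section 4]{C2} negatively, with the smallest possible $\dim R_2$.

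\section{Proof of the main result}

Set $V=R_1$ and $W=R_2^*$, and regard $W$ as a space of symmetric bilinear forms on $V$. For $v\in V$ and $q\in W$ put $\partial_vq=q(v,-)\in V^*$. Given a finite dimensional space $P$, extend $\partial_v$ to a map $P\otimes W\to P\otimes V^*$. For a subspace $\Phi\subseteq P\otimes W$, let $\partial\Phi$ be the span of all $\partial_v\varphi$ with $v\in V$ and $\varphi\in\Phi$. The \emph{support} of $\Phi$ is the smallest subspace $P'\subseteq P$ with $\Phi\subseteq P'\otimes W$.

For a subspace $U\subseteq W$, symmetry shows that $\partial U\subseteq V^*$ is the annihilator of the common kernel $\{v:\partial_vU=0\}$.

\begin{lemma}\label{dual}
The algebra $R$ is sparse if and only if $\dim\partial U>\dim U$ for every non-zero subspace $U\subseteq W$. In this case $R_3=0$.
\end{lemma}

\begin{proof}
For a subspace $A\subseteq V$, the duals of $(R/(A))_1$ and $(R/(A))_2$ are $A^\perp$ and $U_A=\{q\in W:q(A,V)=0\}$. Let $R$ be sparse and $U\neq 0$. Then $A=(\partial U)^\perp\neq V$, and $\dim U\leq\dim U_A<\dim\partial U$. Conversely, assume the inequality and let $A\neq V$. Then either $U_A=0$ or $\dim U_A<\dim\partial U_A\leq\dim A^\perp$. So $R$ is sparse.

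A non-zero element of $R_3^*$ is a symmetric trilinear form $F$. The image $U\neq 0$ of the map $v\mapsto F(v,-,-)$ lies in $W$. The kernel of this map is also the common kernel of $U$. Hence $\dim U=\dim\partial U$, and $R$ is not sparse.
\end{proof}

We need a refinement of Hopf's lemma on bilinear maps without zero divisors. In characteristic zero it follows from generic smoothness. To include all characteristics we use a theorem of Bruns \cite{Br}: if an $f\times p$ matrix over a Noetherian ring has zero $(k+1)$-minors and its $k$-minors generate a proper ideal, then that ideal has height at most $f+p-2k+1$.

\begin{lemma}\label{hopf}
Let $F,G$ be non-zero finite dimensional spaces, and let $\beta:F\times G\to W$ be bilinear with $\beta(\varphi,e)\neq 0$ whenever $\varphi\neq 0$ and $e\neq 0$. Then there are non-zero $\varphi\in F$ and $e\in G$ such that
$$\beta(\varphi,G)\cap\beta(F,e)=K\beta(\varphi,e).$$
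\end{lemma}

\begin{proof}
Set $f=\dim F$ and $p=\dim G$. We may assume $f,p\geq 2$. The kernel $\Lambda$ of $F\otimes G\to W$ contains no tensor of rank $1$. Hence the tensors of rank $2$ form a closed subset $Y$ of $\PP(\Lambda)$. Over the homogeneous coordinate ring of an irreducible component of $Y$, the generic $f\times p$ matrix has zero $3$-minors, and its $2$-minors generate an ideal primary to the irrelevant ideal. By Bruns' theorem, $Y$ is empty or $\dim Y\leq f+p-4$.

Suppose the conclusion fails for $(\varphi,e)$. Then $\beta(\varphi,e')=\beta(\varphi',e)$ for some $e'\notin Ke$ and $\varphi'\notin K\varphi$, so $\varphi\otimes e'-\varphi'\otimes e$ gives a point of $Y$. Thus $([\varphi],[e])$ lies in the image of
$$Z=\{([\lambda],[\varphi],[e])\in Y\times\PP(F)\times\PP(G):\lambda\in\varphi\otimes G+F\otimes e\}.$$
In the fiber of $Z$ over $[\lambda]$, the vector $\varphi$ belongs to the $2$-dimensional column space of $\lambda$. Moreover $[\varphi]$ determines $[e]$, through the non-zero image of $\lambda$ in $(F/K\varphi)\otimes G$. So the fibers have dimension at most $1$, and $\dim Z\leq f+p-3$. Therefore $Z$ does not map onto $\PP(F)\times\PP(G)$.
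\end{proof}

The proof of \ref{main} rests on the following inequality.

\begin{lemma}\label{key}
Let $R$ be sparse and let $\Phi\subseteq P\otimes W$ have support $P$. Then
$$\dim\partial\Phi\geq\dim\Phi+\dim P.$$
\end{lemma}

\begin{proof}
We use induction on $\dim P$, the case $P=0$ being trivial.

\medskip
\noindent Case 1: some non-zero element of $\Phi$ has support $P'\neq P$.

The space $\Phi'=\Phi\cap(P'\otimes W)$ has support $P'$, and the image $\Phi''$ of $\Phi$ in $(P/P')\otimes W$ has support $P/P'$. The projection maps $\partial\Phi$ onto $\partial\Phi''$ and kills $\partial\Phi'$. Hence $\dim\partial\Phi\geq\dim\partial\Phi'+\dim\partial\Phi''$, and we add the inequalities for $\Phi'$ and $\Phi''$.

\medskip
\noindent Case 2: every non-zero element of $\Phi$ has support $P$.

Now each non-zero $\varphi\in\Phi$ is injective as a map $P^*\to W$. So \ref{hopf} applies to the evaluation map $\Phi\times P^*\to W$. It gives non-zero $\varphi$ and $e$ such that $U_1=\varphi(P^*)$ and $U_2=\Phi(e)$ meet in $U_0=K\varphi(e)$. Thus
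$$\dim(U_1+U_2)=\dim P+\dim\Phi-1.$$

Let $N=\{\partial_v\varphi:v\in V\}\subseteq\partial\Phi$. The kernel of $v\mapsto\partial_v\varphi$ is the common kernel of $U_1$, so $\dim N=\dim\partial U_1$. The map $e\otimes 1:P\otimes V^*\to V^*$ sends $\partial\Phi$ onto $\partial U_2$ and $N$ onto $\partial U_0$. It therefore induces a surjection $\partial\Phi/N\to\partial U_2/\partial U_0$. Since $\partial U_0\subseteq\partial U_1\cap\partial U_2$, we get
$$\dim\partial\Phi\geq\dim\partial U_1+\dim\partial U_2-\dim\partial U_0\geq\dim\partial(U_1+U_2).$$
By \ref{dual}, the last term is at least $\dim P+\dim\Phi$.
\end{proof}

Assume for the rest of the section that $R$ is sparse, so that $R_3=0$. As in Lescot's work \cite{Le} on rings with $\mm^3=0$, the task is to control the copies of $K$ that split off from syzygies. Call a finitely generated graded module \emph{short} if $M=M_0\oplus M_1$. Define its \emph{excess} by
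$$\eps(M)=\max_{L\subseteq M_0}\bigl(\dim M_1/VL-\dim M_0/L\bigr),$$
where $L$ runs over the subspaces of $M_0$. Taking $L=M_0$ shows that $\eps(M)\geq 0$. With $s=\dim M_1/VM_0$ we have
\begin{equation}\label{split}
M\cong RM_0\oplus K(-1)^s\quad\mbox{and}\quad\eps(M)=\eps(RM_0)+s.
\end{equation}
If $M$ is short and generated in degree $0$, set $\Omega M=\ker(M_0\otimes R\to M)(1)$. This is again a short module.

\begin{proposition}\label{excess}
If $M$ is short and generated in degree $0$, then $\eps(\Omega M)\leq\eps(M)$.
\end{proposition}

\begin{proof}
The components of $\Omega M$ are $Z=\ker(M_0\otimes V\to M_1)$ and $M_0\otimes R_2$. Fix a subspace $L\subseteq Z$, and let $\Phi\subseteq M_0^*\otimes W$ be the annihilator of $VL\subseteq M_0\otimes R_2$. We must show that $\dim\Phi-\dim Z/L\leq\eps(M)$.

Let $P\subseteq M_0^*$ be the support of $\Phi$. The elements of $\partial\Phi$ are linear functionals on $M_0\otimes V$ that vanish on $L$ and on $P^\perp\otimes V$. Restricting them to $Z$ gives a map $\partial\Phi\to(Z/L)^*$. Its kernel embeds in the dual of
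$$(M_0\otimes V)/(Z+P^\perp\otimes V)=M_1/VP^\perp.$$
This space has dimension at most $\dim P+\eps(M)$, by the definition of the excess. Now \ref{key} yields
$$\dim\Phi+\dim P\leq\dim\partial\Phi\leq\dim Z/L+\dim P+\eps(M),$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) We have $R_3=0$ by \ref{dual}. A short module $M$ of excess $0$ is generated in degree $0$ by \eqref{split}, and $\Omega M$ has excess $0$ by \ref{excess}. Iterating, we see that $M$ has a linear resolution. Since $\eps(K)=0$, the algebra $R$ is Koszul.

(2) The first syzygy $M$ of a finitely generated module is killed by $\mm^2$. Put $\mm M$ in degree $1$ and a vector space complement in degree $0$. This makes $M$ a short module $M^{(0)}$ generated in degree $0$. Write inductively
$$\Omega M^{(i)}\cong M^{(i+1)}\oplus K(-1)^{s_i},$$
with $M^{(i+1)}$ generated in degree $0$. By \ref{excess} and \eqref{split}, $\eps(M^{(i+1)})+s_i\leq\eps(M^{(i)})$. Hence there is a $j$ with $s_i=0$ for all $i\geq j$, and $M^{(j)}$ has a linear resolution. Forgetting gradings, the $j$-th syzygy of $M$ is a direct sum of $M^{(j)}$ and syzygies of $K$. By (1), each summand can be graded so that it is generated in degree $0$ and has a linear resolution.
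\end{proof}

\section{Spaces of quadrics of codimension $4$}

For small $\dim R_2$, sparseness can fail in only one way.

\begin{lemma}\label{small}
Let $R$ be quadratic and Artinian, with no non-zero linear form in the socle. Assume $\dim R_2\leq 4$ and $\dim R_2<\dim R_1$. If $R$ is not sparse, then $\dim R_2=4$ and some quotient of $R$ by linear forms is a complete intersection of three quadrics in three variables.
\end{lemma}

\begin{proof}
Choose $A\subseteq V$ such that $S=R/(A)$ has $1\leq c\leq\dim S_2$, where $c=\dim S_1$. Being quadratic and Artinian, $S$ has at least $c$ independent quadratic relations. So $\dim S_2\leq\binom{c}{2}$, which forces $c\geq 3$. Since $\dim R_2<\dim R_1$, we have $A\neq 0$, and hence $AV\neq 0$. Thus $3\leq c\leq\dim S_2<\dim R_2\leq 4$, and the claim follows.
\end{proof}

We will use some elementary remarks on initial ideals. Fix a basis of $V$, whose elements we call variables, and a term order. A monomial is \emph{standard} if it is not in the initial ideal of the defining ideal of $R$. A non-standard monomial equals, in $R$, a combination of smaller standard ones. For $0\neq q\in W$, let $\mu(q)$ be the smallest monomial $uv$ with $q(u,v)\neq 0$. It follows that $\mu(q)$ is standard. If $R$ is Artinian and the initial ideal is quadratic, then no square of a variable is standard.

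\begin{proof}[Proof of Theorem \ref{four}]
If $R$ has no quotient $S$ as in (1), then \ref{small} and \ref{main} show that $R$ is Koszul with $R_3=0$. So let $S=R/J$ be such a quotient, with $J=(A)$ and $A\subseteq V$. Then $\dim A\geq 2$ and $\dim AV=1$. Hence there is a non-zero $y\in A$ with $y^2=0$, and necessarily $yV=AV$. As in \cite[Lemma 2.2(4)]{C2}, we exploit the fact that $yV$ has dimension $1$.

The space $H=\{v\in V:yv=0\}$ is a hyperplane containing $y$. The algebra $T=R/(H)$ is quadratic and Artinian, so $T\cong K[x]/(x^2)$. Therefore $(y)\cong T(-1)$, and $J/(y)$ is a direct sum of copies of $K(-1)$. In particular $J_3=0$, so $\dim R_3=1$ and $R_4=0$.

\medskip
We claim that $(H)/(y)$ has a linear resolution over $S$. It is an $S$-module because $AV\subseteq(y)$. It maps onto the ideal $HS$ with kernel concentrated in degree $1$. So it is the direct sum of $HS$ and copies of $K(-1)$. As $S$ is Koszul, the claim is clear when $HS$ is the maximal ideal.

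Otherwise $S/HS=T$. Write $S=K[x,u,v]/(f_1,f_2,f_3)$ with $HS=(u,v)$ and $f_1\notin(u,v)$. Over $Q=K[x,u,v]/(f_1)$, the Koszul complex $F$ on $u,v$ resolves $T$. The Shamash--Eisenbud construction \cite[Theorem 7.2]{E} for the $Q$-regular sequence $f_2,f_3$ gives an $S$-free resolution of $T$ with $i$-th term $\bigoplus_{k\geq 0}(F_{i-2k}\otimes_Q S)(-2k)^{k+1}$. This term is generated in degree $i$, and the claim follows.

\medskip
Let $t_k(N)$ be the top degree of $\Tor^R_k(N,K)$. We prove by induction that $t_i(S)\leq i$ for all $i$. Suppose $t_k(S)\leq k$ for $k\leq i$. Let $N$ be an $S$-module generated in degree $d$ with a linear $S$-resolution. The spectral sequence
$$\Tor^S_j(N,\Tor^R_k(S,K))\Rightarrow\Tor^R_{j+k}(N,K)$$
gives $t_k(N)\leq k+d$ for $k\leq i$. This applies to $K$, to $J/(y)$ and to $(H)/(y)$. Since $(y)\cong T(-1)$, for $1\leq k\leq i$ we obtain
$$t_k(T)=t_{k-1}((H))\leq\max\{t_{k-1}(T)+1,\ k\}.$$
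Hence $t_i(T)\leq i$, and
$$t_{i+1}(S)=t_i(J)\leq\max\{t_i(T)+1,\ i+1\}=i+1.$$
This completes the induction. Taking $N=K$ shows that $R$ is Koszul, and (1) is proved.

\medskip
For (2), suppose that $R$ has a quadratic initial ideal. Let $u$ be the smallest variable not in $A$. If $u^2\neq 0$ in $S$, choose $q\in S_2^*\subseteq W$ with $q(u,u)\neq 0$. Every monomial smaller than $u^2$ has a factor in $A$. So $\mu(q)=u^2$, which is impossible. Hence $u^2=0$ in $S$.

Conversely, suppose that $S$ has a non-zero linear form with square zero. By \cite[Theorem 1.1(2)]{C2}, its trivial fiber extension $R/(y)$ has a quadratic initial ideal. Lift the variables to $R$ and adjoin $y$. Order monomials of equal degree by declaring a higher power of $y$ to be smaller, and break ties with the given order. The initial ideal of $R$ then contains that of $R/(y)$. As $yH=0$, it also contains $yw$ for all variables $w$ but one, including $w=y$. The quotient by these quadratic monomials has the Hilbert series of $R/(y)$ plus $t+t^2$. This is the Hilbert series of $R$, so they generate the initial ideal.
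\end{proof}

\begin{example}\label{ex}
Let $\operatorname{char}K\neq 2$, and let $R$ be the quotient of $K[x_0,\dots,x_4]$ by
\begin{gather*}
x_0^2,\quad x_0x_1,\quad x_1x_3,\quad x_1x_4,\quad x_2x_3,\quad x_1^2+2x_0x_2,\quad x_3x_4-2x_0x_2,\\
x_1x_2+x_0x_3,\quad x_4^2-2x_0x_3,\quad x_2^2+2x_0x_4,\quad x_3^2+2x_2x_4.
\end{gather*}
Then $R$ is sparse, has Hilbert series $1+5t+4t^2$ and has no non-zero linear form in the socle. It is not G-quadratic.
\end{example}

\begin{proof}
The monomials $x_2x_4,x_0x_2,x_0x_3,x_0x_4$ form a basis of $R_2$. In this basis, the square of $ax_0+bx_1+cx_2+dx_3+ex_4$ has coordinates $2q_0,\dots,2q_3$, where
$$q_0=ce-d^2,\quad q_1=ac-b^2+2de,\quad q_2=ad-bc+e^2,\quad q_3=ae-c^2.$$
Identifying quadratic and symmetric bilinear forms, we have $W=\langle q_0,\dots,q_3\rangle$. The form $q_1$ is non-degenerate, so the socle has no non-zero linear form.

\medskip
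\noindent Step 1: $R$ is sparse.

We check that every non-zero $q=\alpha q_1+\beta q_2+\gamma q_3+\delta q_0$ has rank at least $3$. This is clear if $\ell=\alpha c+\beta d+\gamma e$ is zero. Otherwise the rank of $q$ is $2$ plus the rank of the restriction of $q-a\ell$ to $\ell=0$. If that restriction vanishes, the term $b^2$ gives $\alpha=0$, and then the term $bc$ gives $\beta=0$. The restriction is then $-\gamma c^2-\delta d^2\neq 0$, a contradiction.

Suppose $U\neq 0$ and $\dim\partial U\leq\dim U$. If $\dim\partial U=3$, then $U$ contains a pencil of conics, and hence a non-zero form of rank at most $2$. If $\dim\partial U=4$, then $U=W$ contains $q_1$, which has rank $5$. Both are impossible. By \ref{dual}, $R$ is sparse and $R_3=0$.

\medskip
\noindent Step 2: the only linear forms with square zero are the multiples of $x_0$.

We solve $q_0=\dots=q_3=0$. If $e=0$, then $d=c=b=0$. If $e=1$, then
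$$c=d^2,\quad a=d^4,\quad b^2=d^6+2d,\quad bd^2=d^5+1.$$
Hence $(d^5+1)^2=b^2d^4=d^{10}+2d^5$, which is absurd.

\medskip
\noindent Step 3: $R$ is not G-quadratic.

Suppose that some basis and term order give a quadratic initial ideal. No square is standard. Since $R_3=0$, there is also no \emph{triangle}, that is, no triple of variables whose three pairwise products are standard.

The smallest variable $y$ has $y^2=0$, so we may take $y=x_0$. Rescaling a variable, or adding to it a combination of smaller ones, does not change the initial ideal. So we may assume that $z=x_1$ is a variable as well. Let $f<g<h$ be the other three. The elements $yf,yg,yh$ are linearly independent in $R$. The monomials smaller than $yf$ are among $y^2,yz,z^2$, and none of these is standard. Therefore $yf$ is standard.

The kernel of $q_0$ is $\langle y,z\rangle$. As $\mu(q_0)\neq f^2$, we have $q_0(f,f)=0$. Put $\ell=q_0(f,-)$, and let $w\in\{g,h\}$ be the smallest variable with $\ell(w)\neq 0$. If $w=g$, then $\mu(q_0)=fg$. If $w=h$, then $q_0(g,g)\neq 0$ because $q_0$ has rank $3$, and so $\mu(q_0)=fh<g^2$. In both cases $fw$ is standard. Hence $yw$ is not standard.

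Up to a scalar, the coordinates $(c,d,e)$ of $f$ are $(1,0,0)$ or $(\tau^2,\tau,1)$ with $\tau\in K$. In the first case set $q=q_3=ae-c^2$. In the second set
$$q=q_1-2\tau q_2+\tau^2q_3=a(c-2\tau d+\tau^2e)-(b-\tau c)^2+2e(d-\tau e).$$
In both cases $q(y,-)$ is a non-zero multiple of $\ell$. Thus $q(y,w)\neq 0$ and $\mu(q)<yw$.

If $q$ has rank at most $1$ on the span of some variables, then $\mu(q)$ is not a monomial in those variables, for it would be a square. This applies to $y,z,f$. So $\mu(q)$ involves $g$ or $h$. Since $\mu(q)<yw$, we must have $w=h$, and $\mu(q)$ involves $g$ but not $h$. In particular $\ker\ell=\langle y,z,f,g\rangle$.

In the first case $q$ restricts to $-c^2$ on $\ker\ell$, which is excluded by the same remark. So we are in the second case, where $q(z,z)\neq 0$. Then
$$\mu(q)<z^2\quad\mbox{and}\quad\mu(q)<yh<fh<g^2.$$
The monomial $zg$ lies between $z^2$ and $g^2$, and $q(y,g)=0$. The only possibility left is $\mu(q)=fg$.

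From $fg<z^2$ we get $f<z$. So all monomials smaller than $f^2$ are divisible by $y$, and $yh$ is not among them. Hence $f^2=\alpha yf+\beta yg$ in $R$, where $\beta=0$ unless $yg$ is standard. If $\beta=0$, then $(f-\alpha y/2)^2=0$, against Step 2. Thus $yg$ is standard, and $y,f,g$ is a triangle, a contradiction.
\end{proof}

\section{Points in projective space}

We prove \ref{points} by showing that a general Artinian reduction is sparse. We may assume that $X$ spans $\PP^n=\PP(E)$, where $E=K^{n+1}$. For $T\subseteq X$, let $E_T\subseteq E$ be the subspace spanned by $T$.

Two known tools are needed. The first is the linear form of Kneser's theorem due to Mirandola and Z\'emor \cite[Theorem 3.3]{MZ}. Give $K^T$ the coordinatewise product. For non-zero subspaces $A,U\subseteq K^T$, let $AU$ be the span of the products. Then
\begin{equation}\label{kneser}
\dim AU\geq\dim A+\dim U-\dim\operatorname{St}(AU),
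\end{equation}
where $\operatorname{St}(AU)=\{s\in K^T:sAU\subseteq AU\}$. This stabilizer is a unital subalgebra of $K^T$, so it is spanned by the characteristic vectors of the blocks of a partition of $T$.

The second is a case of a theorem of Lov\'asz \cite{Lo} on general hyperplane sections of a family of subspaces. We include a proof, valid in every characteristic.

\begin{lemma}\label{lovasz}
Let $x\in E^*$ be general and $H=\ker x$. Any pairwise disjoint non-empty subsets $T_1,\dots,T_m$ of $X$ can be grouped into disjoint unions $T'_1,\dots,T'_l$ such that
$$\dim\sum_{j=1}^m(E_{T_j}\cap H)=\sum_{i=1}^l(\dim E_{T'_i}-1).$$
\end{lemma}

\begin{proof}
For each such family, let $N=\ker(\bigoplus_jE_{T_j}\to E)$ and consider
$$\psi_x:N\to K^m,\qquad (v_j)\mapsto(x(v_j)).$$
There are finitely many families. Choose $x$ vanishing at no point of $X$ and such that each $\psi_x$ has the largest possible rank. For $v\in\ker\psi_x$ and $x'\in E^*$, the vector $\psi_{x'}(v)$ then lies in the image of $\psi_x$. Otherwise $\psi_{x+\tau x'}$ would have larger rank for general $\tau\in K$.

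We use induction on $m$. If the sum of the spaces $E_{T_j}\cap H$ is direct, there is nothing to prove. If not, let $T_1,\dots,T_k$ be a minimal subfamily for which it is not direct, and take $N$ and $\psi_x$ for this subfamily. Choose $0\neq v\in\ker\psi_x$. By minimality all $v_j$ are non-zero, and any $k-1$ of them are linearly independent. So the vectors $\psi_{x'}(v)$ fill a space of dimension $k-1$, and $\rank\psi_x\geq k-1$. It follows that
$$\dim\sum_{j=1}^k(E_{T_j}\cap H)=\sum_{j=1}^k(\dim E_{T_j}-1)-\dim N+\rank\psi_x\geq\dim\Bigl(\sum_{j=1}^kE_{T_j}\Bigr)-1.$$
Hence $\sum_{j\leq k}(E_{T_j}\cap H)=E_{T_1\cup\dots\cup T_k}\cap H$. Replace $T_1,\dots,T_k$ by their union and apply induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{points}]
Let $\Gamma$ be the coordinate ring of $X$, and take $x$ and $H$ as in \ref{lovasz}. As $x$ is a non-zero divisor of degree $1$, the ring $\Gamma$ is Koszul if $R=\Gamma/(x)$ is \cite[Theorem 4]{BF}. By \ref{main}, it suffices to verify the inequality of \ref{dual} for $R$. Here $V^*=H$.

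Represent each point of $X$ by the vector $p\in E$ with $x(p)=1$. For $T\subseteq X$ set
$$D_T=\Bigl\{\lambda\in K^T:\sum_{p\in T}\lambda_p\,p=0\Bigr\}\subseteq K^X.$$
If $D_T\neq 0$, then $\dim E_T\geq 2$, and the hypothesis gives $|T|\leq 2\dim E_T-2$. Thus
\begin{equation}\label{hyp}
\dim D_T<\dim E_T-1\quad\mbox{whenever } D_T\neq 0.
\end{equation}

Evaluation embeds $\Gamma_2$ in $K^X$. So every functional on $\Gamma_2$ has the form
$$q_\lambda(u,v)=\sum_p\lambda_p\,u(p)v(p)$$
with $\lambda\in K^X$. It vanishes on $x\Gamma_1$ exactly when $\lambda\in D_X$. Hence any non-zero subspace of $W$ is the isomorphic image of a subspace $U\subseteq D_X$. Let $C\subseteq H$ be the span of the vectors
$$\partial_uq_\lambda=\sum_p\lambda_p\,u(p)\,p\qquad(u\in E^*,\ \lambda\in U).$$
We must prove that $\dim C>\dim U$.

Let $T$ be the set of points at which some element of $U$ is non-zero. Let $A\subseteq K^T$ be the image of $C^\perp\subseteq E^*$ under evaluation. Then $A$ contains the constant function $1$, which is the image of $x$. Since $C^\perp$ is the common kernel of the forms $q_\lambda$ with $\lambda\in U$, we have $AU\subseteq D_T$.

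Let $T_1,\dots,T_m$ be the partition of $T$ defined by $\operatorname{St}(AU)$. Denote by $A_j$ and $U_j$ the projections of $A$ and $U$ to $K^{T_j}$; they are non-zero. Then $AU=\bigoplus_jA_jU_j$, and each $A_jU_j$ has a $1$-dimensional stabilizer in $K^{T_j}$. Moreover $U_j\subseteq A_jU_j\subseteq D_{T_j}$, so $D_{T_j}\neq 0$. By \eqref{kneser},
$$\dim D_{T_j}\geq\dim A_j+\dim U_j-1.$$
Since $\dim A_j=\dim E_{T_j}-\dim(E_{T_j}\cap C)$, this reads
$$\dim(E_{T_j}\cap H)-\dim(E_{T_j}\cap C)\leq\dim D_{T_j}-\dim U_j.$$
Add the spaces $E_{T_j}\cap H$ to $C$ one at a time. Using $\dim U\leq\sum_j\dim U_j$, we find
$$\dim\sum_j(E_{T_j}\cap H)\leq\dim C-\dim U+\sum_j\dim D_{T_j}.$$
On the other hand, \ref{lovasz} and \eqref{hyp} give
$$\dim\sum_j(E_{T_j}\cap H)=\sum_i(\dim E_{T'_i}-1)>\sum_i\dim D_{T'_i}\geq\sum_j\dim D_{T_j}.$$
Comparing the last two displays, we obtain $\dim C>\dim U$.
\end{proof}

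The hypothesis and the conclusion of \ref{points} are unaffected by field extensions. So the theorem holds for rational points over any field, which is the setting of \cite{P}.

\section{Final remarks}

There are quadratic non-Koszul algebras with Hilbert series $1+4t+4t^2$, obtained as Artinian reductions of examples in \cite[Section 4]{CRV}. Hence the assumption $\dim R_1\geq 5$ in \ref{four} is needed. These algebras satisfy $\dim(R/J)_2\leq\dim(R/J)_1$ for every ideal $J$ generated by linear forms, because $\binom{c}{2}\leq c$ for $c\leq 3$. Hence the strict inequality assumed in \ref{main} cannot be weakened either.

The following questions are not settled here.
\begin{itemize}
\item[(1)] Which quadratic algebras with $\dim R_2=4$ are Koszul, among those that have four generators or are not Artinian?
\item[(2)] Which sparse algebras with $\dim R_2=4$ fail to be G-quadratic?
\item[(3)] Are the coordinate rings in \ref{points} always G-quadratic?
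\end{itemize}

\end{document}
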